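\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bT}{\mathbf T}
\newcommand{\bK}{\mathbf K}\newcommand{\bS}{\mathbf S}\newcommand{\bC}{\mathbf C}
\newcommand{\bL}{\mathbf L}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
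\newcommand{\FF}{\mathbb F}
\newcommand{\tA}{\mathsf A}\newcommand{\tB}{\mathsf B}\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}\newcommand{\tE}{\mathsf E}\newcommand{\tF}{\mathsf F}
\newcommand{\tG}{\mathsf G}
\newcommand{\wt}{\widetilde}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\NN}{\mathrm N}\newcommand{\Zent}{\mathrm Z}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Subgroups of maximal rank and maximal extensibility]{Subgroups of maximal rank in finite reductive groups and maximal extensibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a connected reductive group with Frobenius endomorphism $F$ and $\bH$ an $F$-stable connected reductive subgroup of maximal rank. We prove that every $\chi\in\Irr(\bH^F)$ has a conjugate under diagonal automorphisms that extends to its inertia group in the normaliser of $\bH$, even after field and graph automorphisms are adjoined to $\bG^F$. Whether $\chi$ itself extends is decided by a linear character of an abelian subgroup of the Weyl group. From this we determine the simply-connected simple groups in which all characters of all these subgroups extend.
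\end{abstract}

\maketitle

\section{Introduction}

The McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS24}, compares the characters of a finite group with those of a local subgroup. For a finite reductive group $G=\bG^F$ and a non-defining prime, this conjecture and its relatives lead to the normalisers $N$ of connected reductive subgroups $\bH\le\bG$ of maximal rank. Clifford theory describes $\Irr(N)$ in terms of $H=\bH^F$ and subgroups of $N/H$, provided that every irreducible character of $H$ extends to its inertia group in $N$. As in \cite{Sp10a} we then say that \emph{maximal extensibility} holds with respect to $H\lhd N$.

Sp\"ath proved this in \cite[Theorem 1.1]{Sp10a} for simply-connected groups of classical type, when $H$ is an abelian centraliser of a Sylow $d$-torus. The remaining Sylow $d$-tori are treated in \cite{Sp09,Sp10b}. Extensions are also known for cuspidal characters of split Levi subgroups by Lusztig and Geck \cite{Lu84,Ge93}, for $d$-split Levi subgroups in types $\tA$ and $\tC$ by Brough and Sp\"ath \cite{BS20,Br22}, and for non-singular characters of elliptic maximal tori by Kaletha \cite{Ka19}. All these results concern Levi subgroups. Other subgroups of maximal rank arise as centralisers of semisimple elements, and those of type $\tD_k\times\tD_{n-k}$ play an important part in \cite{CS24}.

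The aim of this paper is to treat all connected reductive subgroups of maximal rank, without restriction on $\bG$, on the characteristic or on the character. By a \emph{diagonal orbit} we mean an orbit of $(\bH/\Zent(\bH))^F$ on $\Irr(H)$.

\begin{thm}\label{Theo1}
Let $\bG$ be a connected reductive group with Frobenius endomorphism $F$, and $E$ a possibly trivial group of field and graph automorphisms of $G=\bG^F$ as in Notation \ref{setting}. Let $\bH\le\bG$ be an $F$-stable closed connected reductive subgroup of maximal rank and $N:=\NN_{G\rtimes E}(\bH)$. Let $\cO\subseteq\Irr(H)$ be a diagonal orbit and $N_\cO$ its stabiliser in $N$.
\begin{enumerate}
\item Some $\chi\in\cO$ extends to $N_\cO$.
\item There are an $F$-stable maximal torus $\bT$ of $\bH$, a subgroup $\Omega\le\NN_N(\bT)/\bT^F$ that maps onto $N_\cO/H$ with abelian kernel $\Omega_H$, and an $\Omega$-equivariant bijection $\Irr(\Omega_H)\to\cO$, $\eta\mapsto\chi_\eta$, such that $\chi_\eta$ extends to its inertia group in $N$ if and only if $\eta$ extends to its inertia group in $\Omega$.
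\item There is a bijection from $\Irr(\Omega)$ onto the set of irreducible characters of $N$ lying over a member of $\cO$, which multiplies all degrees by $|N:N_\cO|\,\chi(1)$.
\end{enumerate}
\end{thm}

In particular, maximal extensibility holds whenever $\Zent(\bH)$ is connected. For $E=1$ and a Levi subgroup $\bH$ the criterion in (b) is always met (Corollary \ref{Levi}), so the results quoted above on the existence of extensions to $\NN_G(\bH)$ are special cases. One would like to remove the passage to a diagonal conjugate for every $\bH$. This is impossible, and we can say exactly in which groups it fails.

\begin{thm}\label{Theo2}
Let $\bG$ be a simply-connected simple algebraic group defined over $\FF_q$ with Frobenius endomorphism $F$. Maximal extensibility holds with respect to $\bH^F\lhd\NN_\bG(\bH)^F$ for all $F$-stable closed connected reductive subgroups $\bH$ of maximal rank if and only if neither of the following applies:
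\begin{itemize}
\item $q$ is odd and $\bG$ has type $\tB_n$ $(n\ge3)$, $\tD_n$ $(n\ge5)$, $\tF_4$ or $\tE_7$;
\item $\bG$ has type $\tE_8$.
\end{itemize}
In each of these cases it fails for the centraliser $\bH$ of some semisimple element of $\bG$.
\end{thm}

For simply-connected simple $\bG$ and $\bH=\bG$, Theorem \ref{Theo1}(a) is the condition $A(\infty)$ established by Cabanes and Sp\"ath. We use their theorem as an input, and apart from it the proof of Theorem \ref{Theo1} is free of case distinctions. Our treatment of tori rests on the extended Weyl group of Tits \cite{Ti66} and the formula of Langlands and Shelstad \cite[Lemma 2.1.A]{LS87} for its cocycle. The idea of obtaining the normaliser of a torus from an extension by a module indexed by the reflections goes back to Tits, see also \cite{DW05}. Parts (b) and (c) are modelled on Lusztig's parametrisation for groups with disconnected centre \cite{Lu88}. Related descriptions for disconnected groups were given by Kaletha \cite{Ka19} for non-singular characters, and by Solleveld \cite{So25} on the basis of \cite{LY20}. Our proof does not use these two works. Its main point is that no cocycle is left over on $\Omega$.

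Section \ref{secnot} fixes the notation. In Sections \ref{sectori} and \ref{secconn} we extend characters of maximal tori and of groups with connected centre. These results are combined in Section \ref{secover} in an auxiliary overgroup of $\bH$, and Theorem \ref{Theo1} follows in Section \ref{secproof}. Section \ref{sectowards} translates its criterion into the root lattice. The two directions of Theorem \ref{Theo2} are proved in Sections \ref{secpos} and \ref{secneg}.

\section{Notation and basic definitions}\label{secnot}

Let $k$ be an algebraic closure of $\FF_p$. Algebraic groups over $k$ are printed in boldface and identified with their groups of $k$-points. The corresponding italic letter denotes the fixed points of the Frobenius endomorphism. Stabilisers are indicated by subscripts.

\begin{notation}
An abstract automorphism $\sigma$ of an algebraic group $\bK$ of positive dimension is \emph{semilinear of degree} $m\in\ZZ$ if $f\mapsto(f\circ\sigma^{-1})^{p^m}$ maps $k[\bK]$ bijectively onto itself. Algebraic automorphisms have degree $0$, and a Frobenius endomorphism for $\FF_{p^m}$ has degree $m$. If $\bK$ is connected reductive and $\sigma$ stabilises a maximal torus, then $\sigma$ permutes the roots and $\sigma(\alpha^\vee(t))=(\sigma\alpha)^\vee(t^{p^m})$.

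A \emph{pinning} of $\bK$ consists of a maximal torus, a Borel subgroup containing it, and a non-trivial element in each simple root subgroup. The group $\bK/\Zent(\bK)$ acts regularly on the pinnings. A group acts by \emph{pinned automorphisms} if it acts by semilinear automorphisms stabilising one fixed pinning. For simply-connected simple $\bK$ the pinned automorphisms are the products of the usual field automorphisms and algebraic graph automorphisms.

We treat Frobenius endomorphisms as elements of abstract groups. If $F$ lies in a group $\cA$, then $\cA^F$ denotes its centraliser. Suppose that $\bK\lhd\cA$ is a connected algebraic group on which $F$ acts as a Frobenius endomorphism. By Lang's theorem the coset $\bK F$ is then a single $\bK$-class, and $\cA^F/K=(\cA/\bK)^F$.
\end{notation}

\begin{notation}\label{setting}
Let $\bG\ne1$ be connected reductive with Frobenius endomorphism $F$ for $\FF_q$. Fix an $F$-stable pinning. Let $\Gamma$ be any group of pinned automorphisms that contains $F$ in its centre and for which $E:=\Gamma/\langle F\rangle$ is finite. For $\bH$ as in Theorem \ref{Theo1} put
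\[
\cG:=\bG\rtimes\Gamma,\qquad \cN:=\NN_\cG(\bH),\qquad N:=\cN^F/\langle F\rangle=\NN_{G\rtimes E}(\bH).
\]
Given a maximal torus $\bT$ of $\bH$, we write $X$ for its character lattice, $\Psi\subseteq\Phi$ for the root systems of $\bH$ and $\bG$, and $W_\Psi\le W$ for their Weyl groups.
\end{notation}

Some of our groups are infinite. To say that a character extends always means that a representation affording it extends. We use two standard constructions.

\begin{lem}\label{glue}
\begin{enumerate}
\item Let $K\lhd\cA=K\cB$ and let $\theta$ be an $\cA$-invariant linear character of $K$. If $\theta|_{K\cap\cB}$ extends to $\cB$, for instance if $\cB$ is abelian, then $\theta$ extends to $\cA$.
\item Let $K=\prod_jK_j\lhd\cA$ be finite, where $\cA$ permutes the factors and fixes $\chi=\bigotimes_j\chi_j\in\Irr(K)$. If each $\chi_j$, viewed as a character of $K$, extends to the stabiliser of $j$ in $\cA$, then $\chi$ extends to $\cA$.
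\end{enumerate}
\end{lem}
\begin{proof}
In (a) an extension $\xi$ to $\cB$ gives the extension $ab\mapsto\theta(a)\xi(b)$, where $a\in K$ and $b\in\cB$. In (b) choose one $j$ in each orbit, apply tensor induction to the extension of $\chi_j$, and take the tensor product over the orbits.
\end{proof}

\begin{notation}\label{pairs}
A \emph{pair} $(\bT,\theta)$ of $\bH$ consists of an $F$-stable maximal torus and a character $\theta\in\Irr(T)$. The map $x\mapsto x\circ F$ on $X$ has the form $q\phi$ with $\phi$ of finite order. Fix an embedding $k^\times\to\CC^\times$. Then $\theta=x|_T$ for some $x\in X$, and $\theta\mapsto v:=(q\phi-1)^{-1}x$ is a $W^F$-equivariant bijection
\[
\Irr(T)\longrightarrow\{v\in X\otimes\QQ\mid(q\phi-1)v\in X\}/X.
\]
Put $\Psi_\theta:=\{\alpha\in\Psi\mid\langle v,\alpha^\vee\rangle\in\ZZ\}$. Its Weyl group $W_{\Psi_\theta}$ fixes $v+X$. If $\Zent(\bH)$ is connected, it is the full stabiliser of $v+X$ in $W_\Psi$ \cite[5.13]{DL76}. We call the pair \emph{maximally split} if $\Psi_\theta$ has an $F$-stable positive system.
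\end{notation}

\begin{rem}\label{series}
We need the following facts on rational Lusztig series, see \cite[\S\S9--11]{Bo06} and \cite[\S\S2.5--2.6]{GM}.
\begin{enumerate}
\item The series partition $\Irr(H)$ and are unions of diagonal orbits. They correspond bijectively to the $H$-classes of maximally split pairs, and we denote them by $\cE(\bT,\theta)$. Indeed, classes of pairs correspond to classes of pairs $(\bT^*,s)$ in the dual group. Being maximally split means that $\bT^*$ lies in an $F$-stable Borel subgroup of the connected centraliser of $s$, and such tori are rationally conjugate there.
\item A semilinear automorphism $\sigma$ of $\bH$ commuting with $F$ maps $\cE(\bT,\theta)$ to $\cE({}^\sigma\bT,{}^\sigma\theta)$, see \cite[\S7]{Ta18}. (After multiplication by a power of $F$ it is a bijective isogeny.)
\item Let $\bH\le\wt\bH$ be a regular embedding and $(\wt\bT,\wt\theta)$ a pair of $\wt\bH$ that restricts to a maximally split pair $(\bT,\theta)$. Then $\Psi_{\wt\theta}=\Psi_\theta$, and $\cE(\bT,\theta)$ consists of the constituents of the restrictions of the characters in $\cE(\wt\bT,\wt\theta)$. The latter characters lie over $\wt\theta|_{\Zent(\wt\bH)^F}$. For $\lambda\in\Irr(\wt H/H)=\Irr(\wt T/T)$ we have $\lambda\cE(\wt\bT,\wt\theta)=\cE(\wt\bT,\lambda\wt\theta)$. If $\Psi_\theta=\emptyset$, then $|\cE(\wt\bT,\wt\theta)|=1$.
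\end{enumerate}
\end{rem}

\section{Maximal extensibility for maximal tori}\label{sectori}

In this section we extend the characters of an arbitrary $F$-stable maximal torus. We begin with a wreath product, to which the general case will be reduced.

\begin{lem}\label{wreath}
Let $\bS_0$ be the diagonal torus of $\SL_2(k)$ and $\mathbf N_0$ its normaliser. Put $\bS:=\bS_0^r$ and $\cS:=(\mathbf N_0\wr\Sym_r)\rtimes\langle F_p\rangle$, where $F_p$ raises matrix entries to the $p$th power. If $F\in\cS$ has positive degree, then every $\vartheta\in\Irr(S)$ extends to its stabiliser in $\cS^F$.
\end{lem}
\begin{proof}
Let first $r=1$. The group $D$ generated by $F_p$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ is abelian, and $\cS=\bS D$. By Lang's theorem we may assume $F\in D$. Then $\cS^F_\vartheta=SD_\vartheta$, and Lemma \ref{glue}(a) applies.

In general $S=\prod_OS_O$ and $\vartheta=\prod_O\vartheta_O$, where $O$ runs over the $F$-orbits on $\{1,\dots,r\}$. By Lemma \ref{glue}(b) it suffices to extend $\vartheta_O$ to the stabiliser $\cB_O$ of $O$ in $\cB:=\cS^F_\vartheta$. Fix $i\in O$, so that $\cB_O=\cB_i\langle F\rangle$. Projection to the $i$th component is a homomorphism $\cB_i\to\mathbf N_0\rtimes\langle F_p\rangle$. Its image centralises the image $F'$ of $F^{|O|}$, and it identifies $S_O$ with $\bS_0^{F'}$. By the case $r=1$, $\vartheta_O$ extends to $\cB_i$. As $F$ is central in $\cB$, it extends further to $\cB_O$.
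\end{proof}

\begin{prop}\label{torus}
Let any group $\Gamma$ act on a connected reductive group $\bG$ by pinned automorphisms, and let $F\in\bG\rtimes\Gamma$ act as a Frobenius endomorphism. For every $F$-stable maximal torus $\bT$, each $\theta\in\Irr(T)$ extends to its stabiliser in $\NN_{\bG\rtimes\Gamma}(\bT)^F$.
\end{prop}
\begin{proof}
After conjugating $F$ and $\bT$ we may assume that $\bT$ is the torus of the pinning. Put $\widehat W:=W\rtimes\Gamma=\NN_{\bG\rtimes\Gamma}(\bT)/\bT$. For $w\in W$ let $n(w)$ be the Tits lift defined by the pinning \cite{Ti66}, and put $n(w\gamma):=n(w)\gamma$ for $\gamma\in\Gamma$. For $u\in\widehat W$ and a simple root $\alpha$ we have $n(\gamma)n(u)=n(\gamma u)$ and
\begin{equation}\label{tits}
n(s_\alpha)n(u)=\begin{cases}n(s_\alpha u)&\text{if }u^{-1}\alpha>0,\\ \alpha^\vee(-1)\,n(s_\alpha u)&\text{if }u^{-1}\alpha<0.\end{cases}
\end{equation}

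Take $r=|\Phi^+|$ in Lemma \ref{wreath}. We regard $\cS$ as a group of semilinear monomial transformations of $\bigoplus_{\alpha\in\Phi}ke_\alpha$, which is the sum of the hyperbolic planes with bases $(e_\alpha,e_{-\alpha})$, $\alpha>0$. For $u\in\widehat W$ let $m(u)\in\cS$ be the element of degree $\deg u$ with
\[
m(u)e_\alpha=\begin{cases}-e_{u\alpha}&\text{if }\alpha>0\text{ and }u\alpha<0,\\ e_{u\alpha}&\text{otherwise.}\end{cases}
\]
Then $m(u)m(u')m(uu')^{-1}$ lies in $\bS$. For $\beta>0$ it multiplies $e_\beta$ by $-1$ if $u^{-1}\beta<0$ and $(uu')^{-1}\beta>0$, and fixes $e_\beta$ otherwise. Hence
\[
\cK:=\{(t\,m(u),u)\mid t\in\bS,\ u\in\widehat W\}\le\cS\times\widehat W
\]
is an extension of $\widehat W$ by $\bS$. Writing $te_\alpha=t_\alpha e_\alpha$, we define
\[
\pi\colon\cK\to\NN_{\bG\rtimes\Gamma}(\bT),\qquad(t\,m(u),u)\mapsto\Big(\prod_{\alpha>0}\alpha^\vee(t_\alpha)\Big)n(u).
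\]
The element $\alpha^\vee(t_\alpha)$ does not change when $\alpha$ is replaced by $-\alpha$, so $\pi|_\bS$ is a $\widehat W$-equivariant homomorphism. Comparing the signs above with \eqref{tits} gives $\pi(gx)=\pi(g)\pi(x)$ for all $x\in\cK$, whenever $g$ lies over a simple reflection or an element of $\Gamma$. These $g$ generate $\cK$ as a monoid. Thus $\pi$ is a homomorphism.

By Lang's theorem in $\bT$ we may assume $F=n(u_0)$ with $u_0\in\widehat W$. Then $F=\pi(F')$ for $F':=(m(u_0),u_0)$. By Lang's theorem in $\bS$, the group $\cK^{F'}$ maps onto the centraliser of $u_0$ in $\widehat W$. So the stabiliser of $\theta$ is $T\pi(\cB)$, where $\cB$ is its preimage in $\cK^{F'}$. Lemma \ref{wreath} and the projection $\cK\to\cS$ give a linear character $\xi$ of $\cB$ extending $\theta\circ\pi|_{\bS^{F'}}$. An element of $\cB$ is mapped into $T$ only if it lies in $\bS^{F'}$. Hence $\xi$ factors through $\pi(\cB)$ and agrees with $\theta$ on $\pi(\cB)\cap T$. Now apply Lemma \ref{glue}(a).
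\end{proof}

\section{Maximal extensibility for groups with connected centre}\label{secconn}

The following theorem is the condition $A(\infty)$. It is \cite[Theorem A]{Sp25}, which completes \cite{CS17a,CS17b,CS19}.

\begin{thm}\label{Ainfty}
Let $\bK$ be simply-connected simple with Frobenius endomorphism $F$. Fix an $F$-stable pinning, and let $E(K)$ be the group of pinned automorphisms commuting with $F$, modulo $\langle F\rangle$. Then every diagonal orbit $\cO\subseteq\Irr(K)$ contains a character that extends to $K\rtimes E(K)_\cO$.
\end{thm}

The statement in \cite{Sp25} assumes that $K$ is the universal covering of a simple group. Type $\tA$ is covered by \cite[Theorem 4.1]{CS17a}. For the finitely many other exceptions, $E(K)$ has cyclic Sylow subgroups and order prime to the number of outer diagonal automorphisms. There the statement follows from \cite[13.8, 11.22, 11.31]{Isa}.

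\begin{prop}\label{conn}
Let $\bK$ be connected reductive with connected centre. Let any group $\Gamma$ act on $\bK$ by pinned automorphisms, such that a central element $F\in\Gamma$ acts as a Frobenius endomorphism. Then every $\chi\in\Irr(K)$ extends to $K\rtimes\Gamma_\chi$.
\end{prop}
\begin{proof}
We may assume $\Gamma=\Gamma_\chi$. Let $\iota\colon\bK_{\rm sc}\to\bK$ be the simply-connected covering of the derived group, to which the pinned action lifts. Write $K_{\rm sc}=\prod_jK_j$ according to the $F$-orbits $j$ on the simple factors. As $\Zent(\bK)$ is connected, $K$ induces all products of diagonal automorphisms of the $K_j$. So the constituents of $\chi\circ\iota$ form a product $\prod_j\cO_j$ of diagonal orbits, and $\Gamma$ permutes the pairs $(K_j,\cO_j)$.

If $\bK'$ is a simple factor in the orbit $j$ of length $d$, then $K_j\cong\bK'^{F^d}$ and $\Gamma_j=\Gamma_{\bK'}\langle F\rangle$. Hence $\Gamma_j$ acts on $K_j$ through a homomorphism to $E(\bK'^{F^d})$. For one $j$ in each $\Gamma$-orbit choose $\chi_j\in\cO_j$ as in Theorem \ref{Ainfty}, and define the other $\chi_j$ by conjugation. Then $\chi_0:=\bigotimes_j\chi_j$ is $\Gamma$-invariant, and it extends to $K_{\rm sc}\rtimes\Gamma$ by Lemma \ref{glue}(b). We regard $\chi_0$ as a character of $K_0:=\iota(K_{\rm sc})\lhd K$ and its extension as a representation $R$ of $K_0\rtimes\Gamma$.

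By Lusztig's theorem \cite{Lu88}, restriction along a regular embedding is multiplicity-free. We apply it to a central extension of $\bK$ by a torus that has derived group $\bK_{\rm sc}$, see \cite[\S1.7]{GM}. It follows that $\chi_0$ occurs once in $\chi|_{K_0}$. So the Clifford correspondent $\chi_1\in\Irr(K_{\chi_0})$ of $\chi$ extends $\chi_0$, and by its uniqueness it is $\Gamma$-invariant. Let $\rho_1$ afford $\chi_1$ and agree with $R$ on $K_0$. For $\gamma\in\Gamma$, an intertwiner from $\rho_1$ to $\rho_1\circ\gamma$ is a scalar multiple of $R(\gamma)$, by Schur's lemma for $K_0$. Thus $\rho_1$ and $R$ define a representation of $K_{\chi_0}\rtimes\Gamma$. Inducing it to $K\rtimes\Gamma$ gives an extension of $\chi$.
\end{proof}

\section{Construction of an overgroup}\label{secover}

We return to Notation \ref{setting} and fix a diagonal orbit $\cO\subseteq\Irr(H)$. To apply Proposition \ref{conn} we embed $\bH$ in a group with connected centre. We use the construction of \cite[1.21]{DL76}, but with a torus and an action on it that are adapted to $\cO$.

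\begin{notation}\label{Xi}
Let $(\bT,\theta)$ be a maximally split pair with $\cO\subseteq\cE(\bT,\theta)$, and $\Psi_\theta^+$ an $F$-stable positive system of $\Psi_\theta$. Let $\Xi$ consist of those elements of $\NN_\cG(\bT)/\bT$ that commute with the image of $F$ and stabilise $\Psi$, $\theta$ and $\Psi_\theta^+$. Let $\cA\le\cN$ be the preimage of $\Xi$. Then $F\in\cA$, and its image, again denoted by $F$, is central in $\Xi$. The natural map $\Xi\to\cN/\bH$ has kernel $\Xi_H:=\Xi\cap W_\Psi$. Put
\[
\cP:=\{(n,u)\in\cN\times\Xi\mid n\text{ and }u\text{ have the same image in }\cN/\bH\}.
\]
We identify $\bH$ with $\bH\times1\lhd\cP$ and $F$ with $(F,F)$. The subgroup $\cA':=\{(a,a\bT)\mid a\in\cA\}\cong\cA$ satisfies $\cP=\bH\cA'$ and $\bH\cap\cA'=\bT$.

Let $\bC$ be a second copy of $\bT$, on which $\cP$ acts through $\Xi$. The two actions of $\cP$ on $\Zent(\bH)$, as a subgroup of $\bC$ and of $\bH$, coincide. So we can form
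\[
\wt\cP:=(\bC\rtimes\cP)/\{(z^{-1},z)\mid z\in\Zent(\bH)\}
\]
and its subgroups $\wt\bH:=\bC\bH$, $\wt\bT:=\bC\bT$ and $\wt\cA:=\bC\cA'$. Then $\bH\le\wt\bH$ is a regular embedding with $\Zent(\wt\bH)=\bC$, and $\wt\cP$ acts on $\wt\bH$ by semilinear automorphisms. By Lang's theorem
\[
\wt\cP^F=\wt H\wt\cA^F\quad\text{and}\quad\wt\cP^F/\wt H=\Xi.
\]
Multiplication in $\cA$ defines a homomorphism $\mu\colon\wt\cA\to\cA$ with $\mu(F)=F$. Put
\[
\wt\theta:=\theta\circ\mu|_{\wt T},\qquad\omega:=\wt\theta|_C,\qquad\wt\cE:=\cE(\wt\bT,\wt\theta).
\]
The character $\wt\theta$ extends $\theta$ and is fixed by $\wt\cA^F$. Hence $\Xi$ acts on $\wt\cE$.
\end{notation}

\begin{prop}\label{key}
Every $\wt\chi\in\wt\cE$ extends to its stabiliser in $\wt\cP^F$.
\end{prop}
\begin{proof}
Let $\cM\le\wt\cP$ be the stabiliser of an $F$-stable pinning of $\wt\bH$. Then $\wt\cP=\wt\bH\cM$ and $\cM\cap\wt\bH=\bC$. So $\Xi=\cM/\bC$ acts on $\wt\bH$ by pinned automorphisms. As $\bC$ is connected, $M:=\cM^F$ maps onto $\Xi$ with kernel $C$. Consider the epimorphisms
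\[
f_1\colon\wt H\rtimes M\to\wt\cP^F,\quad(h,m)\mapsto hm,\qquad
f_2\colon\wt H\rtimes M\to\wt H\rtimes\Xi,\quad(h,m)\mapsto(h,mC).
\]
The two images of an element induce the same automorphism of $\wt\bH$.

We first show that $\omega$ extends to $M$, by applying Proposition \ref{torus} twice. Applied in $\cG$, it gives an extension $\theta_1$ of $\theta$ to $\cA^F$. Applied in $\wt\bH\rtimes\Xi$, it gives an extension $\theta_2$ of $\wt\theta$ to the stabiliser of $(\wt\bT,\wt\theta)$ in $\wt H\rtimes\Xi$. Let $Q:=f_1^{-1}(\wt\cA^F)$. Then $f_2(Q)$ lies in that stabiliser, so
\[
\xi:=(\theta_1\circ\mu\circ f_1)\cdot(\theta_2\circ f_2)^{-1}
\]
is a linear character of $Q$. It is trivial on $Q\cap\wt H=\wt T$, and $\xi(1,c)=\omega(c)$ for $c\in C$. The projection $Q\to M$ is surjective because $\wt\cP^F=\wt H\wt\cA^F$. Therefore $\xi$ is a linear character of $M$ extending $\omega$.

By Proposition \ref{conn}, $\wt\chi$ extends to a representation $\rho$ of $\wt H\rtimes\Xi_{\wt\chi}$. Since $\wt\chi$ lies over $\omega$, the representation $\xi\otimes(\rho\circ f_2)$ of $\wt H\rtimes M_{\wt\chi}$ is trivial on $\ker f_1=\{(c^{-1},c)\mid c\in C\}$. It is the required extension.
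\end{proof}

\section{Proof of Theorem \ref{Theo1}}\label{secproof}

We keep Notation \ref{Xi}. For $w\in W_\Psi^F$ fixing $\theta$, the rule $ch\mapsto c^{-1}w(c)$, where $c\in\bC$ and $h\in\bH$, defines an $F$-equivariant homomorphism $\wt\bH/\bH\to\bC$. Composing it with $\omega$ gives a character $\lambda_w\in\Irr(\wt H/H)$. For $x=ct\in\wt T$ with $c\in\bC$ and $t\in\bT$ we have $\theta(c\,w^{-1}(t))=\theta(w(c)\,t)$. Hence
\begin{equation}\label{twist}
{}^w\wt\theta=\lambda_w\wt\theta.
\end{equation}
In particular $w\mapsto\lambda_w$ is a homomorphism, since $W_\Psi^F$ acts trivially on $\wt T/T$. If $u\in\Xi_H$, then $(1,u)\in\cP^F$ centralises $\bH$ and conjugates $ch$ to $u(c)h$. So every representation $\rho$ of $\wt H$ lying over $\omega$ satisfies
\begin{equation}\label{central}
\rho\big((1,u)\,x\,(1,u)^{-1}\big)=\lambda_u(x)\rho(x)\qquad(x\in\wt H).
\end{equation}

\begin{lem}\label{stab}
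\begin{enumerate}
\item The stabiliser of $\cO$ in $\cN^F$ is contained in $H\cA^F$.
\item The map $u\mapsto\lambda_u$ is an isomorphism from $\Xi_H$ onto the stabiliser of $\wt\cE$ in $\Irr(\wt H/H)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $n\in\cN^F$ stabilises $(\bT,\theta)$. There is a unique $w'\in W_{\Psi_\theta}$ such that $w'n$ stabilises $\Psi_\theta^+$. By uniqueness $w'$ is $F$-fixed. It fixes $\theta$ and $\wt\theta$, and $w'n\bT\in\Xi$.

(a) An element stabilising $\cO$ stabilises $\cE(\bT,\theta)$. By Remark \ref{series}(a) and (b), it stabilises $(\bT,\theta)$ after multiplication by an element of $H$. Now use the preceding observation.

(b) By \eqref{twist} and Remark \ref{series}(c), each $\lambda_u$ stabilises $\wt\cE$. If $\lambda_u=1$, then $u$ fixes $\wt\theta$. As $\Zent(\wt\bH)$ is connected, $u\in W_{\Psi_\theta}$, and so $u=1$ because $u$ stabilises $\Psi_\theta^+$. Conversely let $\lambda\wt\cE=\wt\cE$. The maximally split pairs $(\wt\bT,\lambda\wt\theta)$ and $(\wt\bT,\wt\theta)$ are then $\wt H$-conjugate, so $\lambda\wt\theta={}^w\wt\theta$ for some $w\in W_\Psi^F$. Restriction to $T$ shows that $w$ fixes $\theta$, and thus $\lambda=\lambda_w$. With $w'$ as above, $u:=w'w\in\Xi_H$ satisfies $\lambda_u=\lambda$.
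\end{proof}

Choose $\wt\chi\in\wt\cE$ lying over $\cO$. Since $\wt H$ induces the diagonal automorphisms on $H$, the constituents of $\wt\chi|_H$ are exactly the members of $\cO$. We define
\[
\Omega:=\Xi_{\wt\chi}/\langle F\rangle\le\NN_N(\bT)/T\quad\text{and}\quad\Omega_H:=\Xi_H\cap\Xi_{\wt\chi}\lhd\Omega.
\]

\begin{lem}\label{Omega}
The map $u\mapsto\lambda_u$ is an isomorphism from $\Omega_H$ onto the stabiliser of $\wt\chi$ in $\Irr(\wt H/H)$. The natural map $\Omega\to N/H$ has kernel $\Omega_H$ and image $N_\cO/H$.
\end{lem}
\begin{proof}
By \eqref{central}, $u\in\Xi_H$ acts on $\wt\cE$ as multiplication by $\lambda_u^{-1}$. A character $\lambda$ that maps one member of $\wt\cE$ into $\wt\cE$ stabilises $\wt\cE$. So the first statement follows from Lemma \ref{stab}(b).

The kernel is clearly $\Omega_H$, and the image stabilises $\cO$. By Lemma \ref{stab}(a) every element of $N_\cO/H$ is the image of some $u\in\Xi$. Then ${}^u\wt\chi\in\wt\cE$ lies over $\cO$, so it equals $\lambda\wt\chi$ for some $\lambda\in\Irr(\wt H/H)$. By Lemma \ref{stab}(b) some element of $\Xi_Hu$ fixes $\wt\chi$.
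\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo1}]
By Proposition \ref{key} there is a representation $\rho$ of $\wt\cP^F_{\wt\chi}$ on a space $V$ extending $\wt\chi$. The central element $F$ acts as a scalar. After multiplying $\rho$ by $x\mapsto\zeta^{\deg x}$ for a suitable $\zeta\in\CC^\times$, we may assume that $F$ acts trivially. So $V$ is a module for the finite group
\[
P:=\{(n,u)\in\cP^F\mid u\in\Xi_{\wt\chi}\}/\langle F\rangle.
\]
This group has the normal subgroup $H\times\Omega_H$. By Lemma \ref{Omega} we have $P/H=\Omega$ and $P/\Omega_H=N_\cO$.

Frobenius reciprocity and Lemma \ref{Omega} give
\[
\dim\End_H(V)=\sum_{\lambda\in\Irr(\wt H/H)}\langle\wt\chi,\lambda\wt\chi\rangle=|\Omega_H|.
\]
The operators $\rho(1,u)$, $u\in\Omega_H$, lie in $\End_H(V)$. By \eqref{central} they are eigenvectors for conjugation by $\wt H$, with distinct eigencharacters. Hence they form a basis, and $\End_H(V)$ is the group algebra of the abelian group $\Omega_H$. It follows that the eigenspaces $V_\eta$, $\eta\in\Irr(\Omega_H)$, are non-zero, irreducible and pairwise non-isomorphic $H$-modules. Their characters $\chi_\eta$ make up $\cO$. An element $(n,u)\in P$ maps $V_\eta$ onto $V_{{}^u\eta}$, so $\eta\mapsto\chi_\eta$ is equivariant.

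For an $\Omega$-module $U$, the space $\Hom_{\Omega_H}(U,V)$ is an $N_\cO$-module of dimension $\chi_1(1)\dim U$. For an $N_\cO$-module $Y$ whose restriction to $H$ has all its constituents in $\cO$, the space $\Hom_H(Y,V)$ is an $\Omega$-module. These two constructions are mutually inverse. Indeed, the evaluation maps are $P$-equivariant, and they are bijective because $V$ affords $\sum_\eta\chi_\eta\times\eta$ on $H\times\Omega_H$. We obtain a bijection from $\Irr(\Omega)$ onto the irreducible characters of $N_\cO$ over $\cO$. It multiplies degrees by $\chi_1(1)$ and takes the characters over $\eta$ to those over $\chi_\eta$.

The trivial character of $\Omega$ now gives (a). Since $N$ permutes the diagonal orbits, $N_{\chi_\eta}\le N_\cO$, and (c) follows from the Clifford correspondence. Finally, $\eta$ extends to $\Omega_\eta$ if and only if $\Omega$ has an irreducible character of degree $|\Omega:\Omega_\eta|$ over $\eta$. Likewise $\chi_\eta$ extends to $N_{\chi_\eta}$ if and only if $N_\cO$ has an irreducible character of degree $|N_\cO:N_{\chi_\eta}|\,\chi_\eta(1)$ over $\chi_\eta$. The two indices are equal, which proves (b).
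\end{proof}

\section{Towards an application of Theorem \ref{Theo1}}\label{sectowards}

From now on $E=1$, so that $N=\NN_\bG(\bH)^F$. Let $\phi$ and $v\in X\otimes\QQ$ belong to $(\bT,\theta)$ as in Notation \ref{pairs}. We may then identify $\Omega$ with a subgroup of $W$, and
\begin{equation}\label{Omegav}
\Omega\le\{w\in\NN_W(\Psi)\mid w\phi=\phi w,\ wv-v\in X\},\qquad\Omega_H=\Omega\cap W_\Psi.
\end{equation}
If $\Psi_\theta=\emptyset$, then $\wt\cE=\{\wt\chi\}$, and the inclusion in \eqref{Omegav} is an equality.

Put $\Lambda:=X/\ZZ\Psi$, and let $K_\Psi$ be the torsion subgroup of $\ZZ\Phi/\ZZ\Psi$. The group $W_\Psi$ acts trivially on $\Lambda$, and $W$ acts trivially on $X/\ZZ\Phi$.

\begin{lem}\label{cocycle}
The map $c\colon\Omega\to\Lambda$, $w\mapsto wv-v+\ZZ\Psi$, is a $1$-cocycle. Its restriction to $\Omega_H$ is an injective homomorphism.
\end{lem}
\begin{proof}
Only the injectivity needs an argument. If $u\in\Omega_H$ and $uv-v\in\ZZ\Psi$, then $u$ is the linear part of an element of the affine Weyl group $\ZZ\Psi\rtimes W_\Psi$ that fixes $v$. Such an element is a product of affine reflections fixing $v$. So $u\in W_{\Psi_\theta}$, and $u=1$ because $u$ stabilises $\Psi_\theta^+$.
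\end{proof}

Let $\eta\in\Irr(\Omega_H)$, let $\ell$ be a prime, and let $Q$ be a Sylow $\ell$-subgroup of $\Omega_\eta$. We call $\ell$ \emph{harmless} if $\eta|_{Q\cap\Omega_H}$ extends to $Q$. In that case $\eta$ extends to $\Omega_HQ$ by Lemma \ref{glue}(a). So if all primes are harmless, then $\eta$ extends to $\Omega_\eta$ by \cite[11.31]{Isa}.

\begin{lem}\label{harmless}
The prime $\ell$ is harmless if $\ell=p$, if $\ell\nmid|K_\Psi|$, or if the Sylow $\ell$-subgroups of $\NN_W(\Psi)/W_\Psi$ are cyclic.
\end{lem}
\begin{proof}
By Lemma \ref{Omega} the order of $\Omega_H$ divides $|\wt T/T|$, so it is prime to $p$. This settles the first case. Next, $c$ induces a homomorphism $Q\to X/\ZZ\Phi$, whose kernel on $Q\cap\Omega_H$ embeds in $K_\Psi$ by Lemma \ref{cocycle}. If $\ell\nmid|K_\Psi|$, then $Q\cap\Omega_H$ therefore embeds in an abelian quotient of $Q$, and all its characters extend. In the last case $Q/(Q\cap\Omega_H)$ is cyclic.
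\end{proof}

If $\bH$ is a Levi subgroup, then $\Psi$ is parabolic and $K_\Psi=0$. This gives the following special case of Theorem \ref{Theo1}, which is asked for in \cite[Problem (P)]{Sp23}.

\begin{cor}\label{Levi}
Maximal extensibility holds with respect to $\bL^F\lhd\NN_\bG(\bL)^F$ for every $F$-stable Levi subgroup $\bL$ of a connected reductive group $\bG$.
\end{cor}

\section{Application to the groups with maximal extensibility}\label{secpos}

In the last two sections $\bG$ is simply-connected simple, so $X$ is the weight lattice. Here we prove the positive part of Theorem \ref{Theo2}. By Corollary \ref{Levi} we may assume that $\Psi$ is not parabolic. This disposes of type $\tA$. Recall that $\Psi$ is closed in $\Phi$, except possibly when $p=2$ and $\Phi$ has a double bond, or $p=3$ and $\Phi=\tG_2$. For the closed subsystems we refer to \cite{Dy52}.

\begin{lem}\label{poseasy}
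Maximal extensibility holds with respect to $H\lhd N$ if $\bG$ has type $\tG_2$, or if $p=2$ and $\bG$ has type $\tB_n$, $\tC_n$, $\tD_n$, $\tF_4$ or $\tE_7$. In type $\tE_6$ all odd primes are harmless.
\end{lem}
\begin{proof}
We use Lemma \ref{harmless}. In type $\tG_2$ the order of $\NN_W(\Psi)/W_\Psi$ divides $6$, as $\Psi\ne\emptyset$. In the remaining cases only odd primes $\ell$ have to be considered.

In the classical types, $\Psi$ is, after changing signs of coordinates, a union of systems supported on disjoint sets of coordinates. Each of these either consists of all $e_i-e_j$, or contains all $\pm e_i\pm e_j$ and has full rank on its set. Hence $\ZZ[\frac12]^n/\ZZ[\frac12]\Psi$ is torsion-free, and $K_\Psi$ is a $2$-group.

In type $\tF_4$ we have $|W|=2^7\cdot3^2$. If $3$ divides $|W_\Psi|$, the odd Sylow subgroups of $\NN_W(\Psi)/W_\Psi$ are cyclic. Otherwise all components of $\Psi$ have type $\tA_1$ or $\tB_2$. Let the roots have square lengths $2$ and $4$. Then $\ZZ\Phi$ is an integral lattice, so $|K_\Psi|^2$ divides the Gram determinant of $\ZZ\Psi$, which is a power of $2$.

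In types $\tE_6$ and $\tE_7$, the group $K_\Psi$ is a $2$-group unless $\Psi$ has type $3\tA_2$ or $\tA_5+\tA_2$. In those cases $|K_\Psi|=3$, $|W_\Psi|_3=3^3$ and $|W|_3=3^4$.
\end{proof}

\begin{lem}
Maximal extensibility holds with respect to $H\lhd N$ if $\bG$ has type $\tE_6$.
\end{lem}
\begin{proof}
It remains to show that $\ell=2$ is harmless, and we may assume that $|K_\Psi|$ is even. Then $\Psi$ has type $4\tA_1$, $\tA_3+2\tA_1$ or $\tA_5+\tA_1$. Its parabolic closure $\Psi'=\Phi\cap\QQ\Psi$ has type $\tD_4$, $\tD_5$ or $\tE_6$ respectively, and $|K_\Psi|=2$.

Let $R:=\ZZ_{(2)}$. Since $|X:\ZZ\Phi|=3$, there is an exact sequence of $RQ$-modules
\[
0\to K_\Psi\to\Lambda\otimes R\to\Lambda'\to0,\qquad\Lambda':=(\ZZ\Phi/\ZZ\Psi')\otimes R.
\]
The group $Q$ acts on the lattice $\Lambda'$ through $\NN_W(\Psi')/W_{\Psi'}$. By \cite{Ho80} this group is trivial for $\tD_5$ and $\tE_6$. For $\tD_4$ it is $\Sym_3$ in its reflection representation, which has $2$-defect zero, so that $\Lambda'$ is free over each $2$-subgroup of $\Sym_3$. In all cases $\Lambda'$ is a permutation lattice for $Q$, and thus $\mathrm H^1(Q,\Lambda')=0$.

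After subtracting a coboundary, the cocycle $Q\to\Lambda\otimes R$ induced by $c$ takes its values in $K_\Psi$, and so it is a homomorphism. Coboundaries vanish on $W_\Psi$. By Lemma \ref{cocycle} this homomorphism is therefore injective on $Q\cap\Omega_H$. Hence every character of $Q\cap\Omega_H$ extends to $Q$.
\end{proof}

\begin{lem}
Maximal extensibility holds with respect to $H\lhd N$ if $\bG$ has type $\tD_4$.
\end{lem}
\begin{proof}
The only non-parabolic subsystems are those of the form $\Psi=\{\pm\alpha_1,\dots,\pm\alpha_4\}$ with orthogonal roots $\alpha_i$. The quotient $A:=\NN_W(\Psi)/W_\Psi$ is a Klein four-group that permutes the pairs $\pm\alpha_i$ regularly. The lattice $X$ consists of the vectors $\frac12\sum a_i\alpha_i$ with $a_i\in\ZZ$ and $\sum a_i$ even. So the derived subgroup of $\Lambda\rtimes A$ is generated by the class $\mathbf 1$ of $\frac12\sum\alpha_i$.

Assume that $\eta$ does not extend to $\Omega_\eta$. Then $\Omega_\eta/\Omega_H$ is not cyclic, so it equals $A$. Moreover $\eta(z)\ne1$ for some $z\in\Omega_H\cap[\Omega_\eta,\Omega_\eta]$. The homomorphism $\Omega\to\Lambda\rtimes A$, $w\mapsto(c(w),wW_\Psi)$, and Lemma \ref{cocycle} show that $c(z)=\mathbf 1$. This forces $z=s_{\alpha_1}\cdots s_{\alpha_4}$ and $\langle v,\alpha_i^\vee\rangle\in\frac12+\ZZ$ for all $i$. Hence $\Psi_\theta=\emptyset$, and equality holds in \eqref{Omegav}.

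As $\phi$ centralises $A$, it permutes the four pairs like an element of $A$. So it stabilises a set $\{i,j\}$ of two indices, and $u:=s_{\alpha_i}s_{\alpha_j}$ lies in $\Omega_H$. Some element of $\Omega_\eta$ maps $\{i,j\}$ to its complement and thus conjugates $u$ to $uz$. This contradicts $\eta(z)\ne1$.
\end{proof}

\begin{lem}
Maximal extensibility holds with respect to $H\lhd N$ if $\bG=\Sp(V)$ and $p$ is odd.
\end{lem}
\begin{proof}
There is an orthogonal decomposition $V=V_0\perp V_1\perp\dots\perp V_r$ with $\bH=\bL\times\Sp(V_1)\times\dots\times\Sp(V_r)$, where $\bL$ is a product of general linear groups and a Levi subgroup of $\Sp(V_0)$. Both $F$ and $\NN_\bG(\bH)$ stabilise $V_0$ and permute the other summands. So $N$ is the direct product of $\NN_{\Sp(V_0)}(\bL)^F$ and of wreath products $(\Sp_{2m}(q^d)\rtimes\ZZ/d\ZZ)\wr\Sym_a$. Correspondingly $H$ is the direct product of $L$ and the groups $\Sp_{2m}(q^d)^a$. Corollary \ref{Levi} deals with the first factor. For the others use \cite[11.22]{Isa} and Lemma \ref{glue}(b).
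\end{proof}

These lemmas cover all groups that are not listed in Theorem \ref{Theo2}.

\section{Application to the remaining groups}\label{secneg}

Every element $\phi$ of the coset of $W$ determined by $F$ belongs to some $F$-stable maximal torus $\bT$. A closed $\phi$-stable subsystem $\Psi$ then defines an $F$-stable subgroup $\bH\ge\bT$.

\begin{lem}\label{fail}
Let $v\in X\otimes\QQ$ satisfy $(q\phi-1)v\in X$ and $\langle v,\alpha^\vee\rangle\notin\ZZ$ for all $\alpha\in\Psi$. Put
\[
\Omega=\{w\in\NN_W(\Psi)\mid w\phi=\phi w,\ wv-v\in X\}\quad\text{and}\quad\Omega_H=\Omega\cap W_\Psi.
\]
If $x,y\in\Omega$ centralise $\Omega_H$ and $1\ne[x,y]\in W_\Psi$, then maximal extensibility fails for $H\lhd N$.
\end{lem}
\begin{proof}
The pair $(\bT,\theta)$ defined by $v$ has $\Psi_\theta=\emptyset$. By \eqref{Omegav}, $\Omega$ is the group attached to a diagonal orbit in $\cE(\bT,\theta)$. Choose $\eta\in\Irr(\Omega_H)$ with $\eta([x,y])\ne1$. Then $x,y\in\Omega_\eta$, so $\eta$ does not extend to $\Omega_\eta$. Now apply Theorem \ref{Theo1}(b).
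\end{proof}

We use the standard coordinates $e_i$ of \cite{Bou}, and write $t_i$ for the sign change of $e_i$. For odd $q$ let $\epsilon=\pm1$ with $q\equiv\epsilon\pmod4$. Note that $-1\in W$ in types $\tB_n$, $\tF_4$, $\tE_7$ and $\tE_8$.

\subsection{Types $\tB_n$ $(n\ge3)$ and $\tF_4$, with $q$ odd}
In type $\tF_4$ put $n=4$. In both cases $\Phi\supseteq\tB_n$ and $X=\ZZ^n\cup(\frac12+\ZZ)^n$. Take
\[
\Psi=\{\pm e_1\pm e_2\},\qquad\phi=\epsilon,\qquad v=(\tfrac12,0,\tfrac14,\dots,\tfrac14).
\]
Then $(q\phi-1)v\in\ZZ^n$ and $\langle v,\alpha^\vee\rangle=\pm\frac12$ for $\alpha\in\Psi$. For $w\in W_\Psi$ the third coordinate of $wv-v$ is zero. So $w\in\Omega$ if and only if $wv-v\in\ZZ^n$, which gives $\Omega_H=\langle t_1t_2\rangle$. The element $x=t_2$ fixes $v$, and $y=(1\,2)t_3\cdots t_n$ satisfies $v-yv=(\frac12,-\frac12,\frac12,\dots,\frac12)\in X$. Both normalise $\Psi$, and $[x,y]=t_1t_2$. So Lemma \ref{fail} applies.

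\subsection{Type $\tD_n$ $(n\ge5)$, with $q$ odd}\label{typeD}
Again $X=\ZZ^n\cup(\frac12+\ZZ)^n$. Take $\Psi=\{\pm e_1\pm e_2,\pm e_3\pm e_4\}$. Let $\phi=(1\,4)(2\,3)$ if $F$ is untwisted and $\phi=(1\,4)(2\,3)t_n$ if $F$ is twisted. For $j\ge5$ write $\phi e_j=\epsilon_je_j$, and put
\[
v=(\tfrac12,0,\tfrac12,0,v_5,\dots,v_n),\qquad v_j=\frac1{2(q\epsilon_j-1)}.
\]
Then $(q\phi-1)v=(-\frac12,\frac q2,-\frac12,\frac q2,\frac12,\dots,\frac12)\in X$, and $\langle v,\alpha^\vee\rangle=\pm\frac12$ for $\alpha\in\Psi$. If $w\in W_\Psi$ and $wv-v\in X$, then $wv-v$ pairs integrally with $e_1-e_5$ and $e_3-e_5$. This forces $w\in\langle t_1t_2,t_3t_4\rangle$. Taking the centraliser of $\phi$ gives $\Omega_H=\langle t_1t_2t_3t_4\rangle$. The elements $x=t_1t_4$ and $y=(1\,3)(2\,4)$ commute with $\phi$ and normalise $\Psi$. We have $xv-v=-e_1$, $yv=v$ and $[x,y]=t_1t_2t_3t_4$. So Lemma \ref{fail} applies.

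\subsection{Types $\tE_7$ and $\tE_8$, with $q$ odd}
Put $n=6$ and $n=8$ respectively. Then $\Phi\supseteq\tD_n$ and $\frac12(e_1+\dots+e_n)\in X$. Take $\Psi$ as in \ref{typeD}, $\phi=\epsilon$, and
\[
v=\tfrac12(e_1+e_3)+\tfrac14(e_5+\dots+e_n).
\]
As $4v$ lies in the root lattice of $\tD_n$, we have $(q\phi-1)v\in X$. As in \ref{typeD}, $\Psi_\theta=\emptyset$ and $\Omega_H\le\langle t_1t_2,t_3t_4\rangle$. The elements $x=t_2t_4$ and $y=(1\,2)(3\,4)t_5\cdots t_n$ of $W_{\tD_n}$ normalise $\Psi$ and centralise $\langle t_1t_2,t_3t_4\rangle$. Moreover $xv=v$ and $v-yv=\frac12(e_1+\dots+e_n)-e_2-e_4\in X$. Since $[x,y]=t_1t_2t_3t_4$, Lemma \ref{fail} applies.

\subsection{Type $\tE_8$, with $q$ prime to $3$}
Let $\phi=\pm1$ with $q\equiv\phi\pmod3$. Deleting the central node of the extended Dynkin diagram of a subsystem $\tE_6$ gives bases of three subsystems $\Psi_1,\Psi_2,\Psi_3$ of type $\tA_2$. Let $\Psi_4$ be the subsystem of type $\tA_2$ orthogonal to $\tE_6$. With $\rho_i$ the highest root of $\Psi_i$, take
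\[
\Psi=\Psi_1\cup\Psi_2\cup\Psi_3,\qquad v=\tfrac13(\rho_1+\rho_2+\rho_3+\rho_4).
\]
Then $(q\phi-1)v\in X$, and $\langle v,\alpha^\vee\rangle\in\{\pm\frac13,\pm\frac23\}$ for $\alpha\in\Psi$.

Let $P_i$ be the weight lattice of $\Psi_i$. The stabiliser of $\rho_i/3+P_i$ in $W_{\Psi_i}$ is the subgroup $C_i$ of order $3$, and $w\mapsto(w\rho_i-\rho_i)/3$ is an isomorphism $C_i\to P_i/\ZZ\Psi_i$. Hence the stabiliser $C$ of $v+X$ in $\prod_iW_{\Psi_i}$ is the subgroup of $\prod_iC_i$ corresponding to $X/\bigoplus_i\ZZ\Psi_i$. It has order $9$, since $X$ is unimodular. A vector in $P_i\setminus\ZZ\Psi_i$ has square length in $\frac23+2\ZZ$, and $X$ is even. So every non-trivial element of $C$ has exactly three non-trivial components. It follows that $\Omega_H=C\cap C_1C_2C_3$ has order $3$.

Let $y\in C\setminus\Omega_H$, and let $x\in W_{\tE_6}$ induce a rotation of order $3$ of the extended Dynkin diagram. Then $x$ fixes $v$, centralises $C_4$, and permutes $C_1,C_2,C_3$ cyclically. Exactly two of the first three components of $y$ are non-trivial, so $1\ne[x,y]\in W_\Psi$. The $3$-elements $x$ and $y$ centralise $\Omega_H$, and Lemma \ref{fail} applies.

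\begin{proof}[Proof of Theorem \ref{Theo2}]
The positive part was proved in Section \ref{secpos}. The four constructions above cover all the listed groups. In each of them $\Phi\cap\ZZ\Psi=\Psi$, and $K_\Psi$ has prime order different from $p$. So some homomorphism $\ZZ\Phi/\ZZ\Psi\to k^\times$ is non-trivial on all roots outside $\Psi$. It is given by evaluation at an element $t\in\bT$. As $\bG$ is simply-connected, the centraliser of $t$ is connected, and hence equals $\bH$.
\end{proof}

\end{document}
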